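\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.05in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkb}{\mathfrak{b}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}

\title[Hilbert coefficients and reduction numbers]{Optimal inequalities between Hilbert coefficients for every reduction number}
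\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumashiro proved that $\rme_1(I)\ge \rme_0(I)-\ell_A(A/I)+\rme_2(I)$ for an $\fkm$-primary ideal $I$ of reduction number two in a Cohen-Macaulay local ring $(A,\fkm)$. We extend this inequality to every reduction number and every Noetherian local ring, with a bound that is attained for all values of the parameters. For Cohen-Macaulay rings we also determine exactly which pairs $(\rme_1-\rme_0+\ell_A(A/I),\,\rme_2)$ occur, and which triples $(\rme_1-\rme_0+\ell_A(A/I),\,\rme_2,\,\rme_3)$ occur for reduction number at most two. Both sets have gaps, and the same explicit function describes them.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

This paper is concerned with the constraints that the reduction number of an ideal imposes on its Hilbert coefficients. General background can be found in \cite{RV}.

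Let $(A,\fkm,k)$ be a Noetherian local ring of dimension $d\ge2$ with infinite residue field. Let $I$ be an $\fkm$-primary ideal, $G$ its associated graded ring, and $Q$ a parameter ideal that is a reduction of $I$. The {\it Hilbert coefficients} $\rme_i=\rme_i(I)$ are defined by
\[
\ell_A(A/I^{n+1})=\sum_{i=0}^d(-1)^i\rme_i(I)\binom{n+d-i}{d-i}\qquad(n\gg0),
\]
and the {\it reduction number} is the least $r$ with $I^{r+1}=QI^r$. Throughout, we put
\[
s=\rme_1(I)-\rme_1(Q)-\rme_0(I)+\ell_A(A/I).
\]
This integer is non-negative, by Northcott \cite{No} in the Cohen-Macaulay case and by Goto and Nishida \cite{GN} in general.

Suppose for the moment that $A$ is Cohen-Macaulay. Then $\rme_1(Q)=\rme_2(Q)=0$, the integer $s$ is the sectional genus of $I$, and $\rme_2\ge0$ by Narita \cite{Na}. Kumashiro \cite[Theorem 3.3]{K1} proved that
\begin{equation}\label{original}
\rme_1\ge\rme_0-\ell_A(A/I)+\rme_2,\qquad\text{that is,}\qquad \rme_2\le s,
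\end{equation}
when $I^3=QI^2$ and $\fkm I^2\subseteq QI$. The closest related results are the following.
\begin{itemize}
\item \cite[Theorem 3.3]{K2} The hypothesis $\fkm I^2\subseteq QI$ can be dropped.
\item \cite[Proposition 3.2]{K2} If the reduction number is $r\ge2$, then $\rme_2\le(r-1)s$. Equality never holds for $r\ge3$.
\item \cite[Proposition 3.2]{Oz} One always has $\rme_2\le\binom{s+1}{2}$. Versions with correction terms, for rings of depth at least $d-1$ and for Buchsbaum rings, are given in \cite{DMP}.
\item \cite[Theorem 9.1]{P} If $d=3$ and the reduction number is two, then $\rme_3\le0$.
\item \cite[Theorems 1.4 and 1.5]{K3} For rings with a coefficient field, Sally modules are characterized up to free summands, and the number of tuples $(\rme_2,\dots,\rme_d)$ occurring for a given $s$ is bounded from below.
\end{itemize}

Our first result is the optimal form of \eqref{original} for each reduction number. Write a monomial in $x_1,x_2,\dots$ as $x_{l_1}\cdots x_{l_n}$ with $l_1\ge\dots\ge l_n$, and order the words $(l_1,\dots,l_n)$ as in a dictionary. For $r\ge2$, let $u_1,u_2,\dots$ be the monomials of degree between $2$ and $r$ in increasing order:
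\[
x_1^2,\ \dots,\ x_1^r,\ x_2x_1,\ \dots,\ x_2x_1^{r-1},\ x_2^2,\ \dots,\ x_2^r,\ x_3x_1,\ \dots.
\]
Put $\Phi_r(s)=\sum_{i=1}^s(\deg u_i-1)$. Theorem \ref{thmA} states that, in an arbitrary Noetherian local ring,
\begin{equation}\label{introA}
I^{r+1}=QI^r\quad\Longrightarrow\quad\rme_2(I)-\rme_2(Q)\le\Phi_r(s).
\end{equation}
The bound is attained in a Cohen-Macaulay ring for all $d$, $r$ and $s$, and we characterize equality for Cohen-Macaulay rings. We have $\Phi_2(s)=s$ and $\Phi_r(s)\le\min\{(r-1)s,\binom{s+1}2\}$, so \eqref{introA} contains the bounds for $\rme_2$ quoted above for Cohen-Macaulay rings.

One might expect every value between $0$ and $\Phi_r(s)$ to occur. This is true for $r\le3$ and false for $r\ge4$. For an integer $e\ge0$, let $a$ be the largest integer with $\binom{a+1}2\le e$, let $b\ge0$ be the least integer with $\binom{a+1}2+\binom{b+1}2\ge e$, and put $\varphi(e)=a+b$. This function is not monotone. Theorem \ref{thmB} states that every $\fkm$-primary ideal of a Cohen-Macaulay ring, whatever its reduction number, satisfies
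\begin{equation}\label{introB}
\rme_1\ge\rme_0-\ell_A(A/I)+\varphi(\rme_2).
\end{equation}
Conversely, every pair $(s,\rme_2)$ allowed by \eqref{introB} and $\rme_2\ge0$ occurs.

The same function strengthens \eqref{original} in its original setting. Theorem \ref{thmC} states that if $A$ is Cohen-Macaulay, $d\ge3$ and $I^3=QI^2$, then
\begin{equation}\label{introC}
\rme_1\ge\rme_0-\ell_A(A/I)+\rme_2+\varphi(-\rme_3).
\end{equation}
Conversely, every triple $(s,\rme_2,\rme_3)$ allowed by \eqref{introC}, $\rme_2\ge0$ and $\rme_3\le0$ occurs, even with $\fkm I^2\subseteq QI$. The inequalities \eqref{introA}, \eqref{introB} and \eqref{introC} hold in all characteristics, including mixed characteristic.

Section \ref{Preliminary} collects numerical lemmas, a filtration of the Rees algebra, and a construction of ideals. The three theorems are proved in Section \ref{Main results}, which ends with examples and with a description of what remains undetermined.

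\section{Preliminary}\label{Preliminary}

\subsection{The functions $\Phi_r$ and $\varphi$}

Let $\prec$ be the order on monomials defined in the introduction. A proper divisor of a monomial precedes it. Call $(c_n)_{n\ge1}$ an {\it O-sequence} if it is the Hilbert function, in positive degrees, of a standard graded algebra over a field. We use Macaulay's theorem in the following form \cite[Section 2]{St}: if $(c_n)$ is an O-sequence and $\Gamma_n$ consists of the first $c_n$ monomials of degree $n$, then $\bigcup_n\Gamma_n$ contains all divisors of positive degree of its elements. In particular, $c_n\le1$ implies $c_{n+1}\le c_n$.

Macaulay's theorem was applied to Hilbert coefficients of local rings in \cite{ERV}. For Artinian $D$, the next lemma is known; see \cite{BN}.

\begin{lem}\label{macaulay}
Let $(D,\fkn)$ be a Noetherian local ring and $C=D[C_1]$ a graded ring with $C_0=D$ and $\ell_D(C_1)<\infty$. Then $(\ell_D(C_n))_{n\ge1}$ is an O-sequence.
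\end{lem}

\begin{proof}
Choose $N$ with $\fkn^NC_1=0$. The $C/\fkn C$-module $\bigoplus_{i<N}\fkn^iC/\fkn^{i+1}C$ is finitely generated in degree zero, and its component of degree $n\ge1$ has dimension $\ell_D(C_n)$. It has a finite filtration whose factors are cyclic and generated in degree zero. These factors are standard graded $D/\fkn$-algebras, and their fiber product over $D/\fkn$ has the required Hilbert function.
\end{proof}

Fix $r\ge2$, and let $\gamma_n(s)$ be the number of monomials of degree $n$ among $u_1,\dots,u_s$.

\begin{lem}\label{extremal}
Let $(c_n)$ be an O-sequence with $c_n=0$ for $n>r$ and $\sum_{n\ge2}c_n\le s$. Then $\sum_{n\ge2}(n-1)c_n\le\Phi_r(s)$. Equality holds if and only if $c_n=\gamma_n(s)$ for all $n\ge2$.
\end{lem}

\begin{proof}
It suffices to prove that $\sum_{n\ge j}c_n\le\sum_{n\ge j}\gamma_n(s)$ for every $j\ge2$, because the assertion follows by summing over $j$. Suppose that this fails for some $j$. Then $c_n>\gamma_n(s)$ for some $n$ with $j\le n\le r$. Hence $\Gamma_n$ contains a monomial $w=x_{l_1}\cdots x_{l_n}$, with $l_1\ge\dots\ge l_n$, that comes after all of $u_1,\dots,u_s$.

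Let $2\le i<j$. The divisor $w'=x_{l_1}\cdots x_{l_i}$ lies in $\Gamma_i$. A monomial of degree $i$ that comes after $w'$ also comes after $w$, so it is not among $u_1,\dots,u_s$. Therefore $c_i\ge\gamma_i(s)$. Adding these inequalities to the assumed one gives $\sum_{n\ge2}c_n>s$, a contradiction.
\end{proof}

From now on we write $\tau(m)=\binom{m+1}2$. For $e\ge0$, the integers $a$ and $b$ in the definition of $\varphi(e)$ satisfy $b\le e-\tau(a)\le a$. Hence $\varphi(e)\le e$, and there is an integer $\nu$ with
\begin{equation}\label{decomp}
e=\tau(a)+\binom b2+\nu,\qquad 0\le\nu\le b\le a,\qquad\varphi(e)=a+b.
\end{equation}

\begin{lem}\label{numerical}
Let $e\ge0$, and let $a$ be as in \eqref{decomp}. Suppose that $0\le q\le m<\varphi(e)$ and
\[
e\le\tau(q)+\tau(m-q),\qquad e\le qm-\binom q2.
\]
Then $0\le m-a<a<q$ and $\tau(a)+\tau(m-a)<e$.
\end{lem}

\begin{proof}
Since $e\le\tau(q)+\tau(m-q)\le\tau(m)$, the integer $j=m-a$ is non-negative. As $j<b$, we have $j\le\tau(j)<e-\tau(a)\le a$. It remains to prove that $q>a$.

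If $j\le q\le a$, then convexity gives $\tau(q)+\tau(m-q)\le\tau(a)+\tau(j)<e$. If $q<j$, then
\[
qm-\binom q2\le(j-1)m-\binom{j-1}2=(j-1)a+\tau(j)-1<\tau(a)+\tau(j)<e,
\]
because $2(j-1)\le\tau(j)<a$. Both cases contradict the hypothesis.
\end{proof}

\subsection{Sally module}\label{subsecSally}

Let $A$, $I$, $Q$ be as in the introduction. Set
\[
\calT=A[Qt]\subseteq\calR=A[It],\qquad\fkp=\fkm\calT,\qquad B=\calT/\fkp=k[X_1,\dots,X_d].
\]
We regard $\calT$ as a quotient of $A[X_1,\dots,X_d]$ by means of generators of $Q$. Let $F_n\subseteq\calR$ be the $\calT$-submodule generated by the elements of degree at most $n$. Thus $F_0=\calT$ and $F_n=(F_1)^n$, and $F_r=\calR$ if and only if $I^{r+1}=QI^r$. The {\it Sally module} \cite{V} is
\[
\calS=\bigoplus_{n\ge1}I^{n+1}/Q^nI\cong(\calR/F_1)(1),
\]
and the $F_n$ induce on it the filtration of Vaz Pinto \cite{VP}. For $r\ge2$, the condition $I^{r+1}=QI^r$ means that $\calS$ is generated in degrees at most $r-1$.

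For $n\ge1$, the module $L_n=F_n/F_{n-1}$ is generated by its component $I^n/QI^{n-1}$ of degree $n$. A composition series of this component generates a filtration of $L_n$ with factors $(B/\fkb)(-n)$, where the $\fkb$ are proper graded ideals of $B$ (compare \cite[Section 2]{K2}). Consequently, for $j\gg0$,
\begin{equation}\label{Ln}
\ell_A([L_n]_j)=c_n\binom{j-n+d-1}{d-1}+\delta_n\binom{j-n+d-2}{d-2}+(\text{lower terms}).
\end{equation}
Here $c_n=\ell_{\calT_\fkp}((L_n)_\fkp)$ is the number of factors with $\fkb=0$. Moreover $\delta_n\ge0$, and $\delta_n=0$ if and only if none of the $\fkb$ has height one.

\begin{prop}\label{basic}
With this notation, the following hold.
\begin{enumerate}[{\rm (1)}]
\item $(c_n)_{n\ge1}$ is an O-sequence.
\item $\rme_2(I)-\rme_2(Q)=\sum_{n\ge1}\bigl((n-1)c_n-\delta_n\bigr)$.
\item $\sum_{n\ge2}c_n\le s$, with equality if $A$ is Cohen-Macaulay.
\end{enumerate}
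\end{prop}

\begin{proof}
For (1), apply Lemma \ref{macaulay} to the graded $\calT_\fkp$-algebra $C=\calT_\fkp\oplus\bigoplus_{n\ge1}(L_n)_\fkp$.

For $j\gg0$, the sum $\sum_n\ell_A([L_n]_j)=\ell_A(I^j/Q^j)$ equals
\[
\bigl(\rme_1(I)-\rme_1(Q)\bigr)\binom{j+d-2}{d-1}-\bigl(\rme_2(I)-\rme_2(Q)\bigr)\binom{j+d-3}{d-2}+(\text{lower terms}).
\]
Comparison with \eqref{Ln} gives (2) and $\rme_1(I)-\rme_1(Q)=\sum_{n\ge1}c_n$. Finally,
\[
\ell_A([L_1]_{j+1})=\ell_A(Q^j/Q^{j+1})-\ell_A(Q^j/IQ^j)\ge\ell_A(Q^j/Q^{j+1})-\ell_A(A/I)\binom{j+d-1}{d-1},
\]
with equality if $A$ is Cohen-Macaulay. Thus $c_1\ge\rme_0-\ell_A(A/I)$, again with equality in the Cohen-Macaulay case. This proves (3).
\end{proof}

For the rest of this subsection, let $A$ be Cohen-Macaulay. We recall the following standard facts.

\begin{prop}[{\cite[Lemma 2.1 and Proposition 2.2]{GNO}}]\label{sally}
The Sally module has the following properties.
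\begin{enumerate}[{\rm (1)}]
\item $\Ass_\calT\calS\subseteq\{\fkp\}$.
\item $\depth G\ge d-1$ if and only if $\calS$ is zero or Cohen-Macaulay.
\item $\ell_A(\calS_n)=s\binom{n+d-1}{d-1}-\sum_{i=2}^d(-1)^i\rme_i\binom{n+d-i}{d-i}$ for $n\gg0$.
\end{enumerate}
\end{prop}

Let $\widetilde\calS$ be the sheaf on $\PP_A^{d-1}$ associated with $\calS$, and let $\calO$ be the structure sheaf of the closed fiber $\PP_k^{d-1}$. All sheaves whose cohomology we take are annihilated by a power of $\fkm$, and we write $h^i=\ell_A(H^i)$. The functor $H^{d-1}$ is right exact. The embedding in the next proof is the one used in \cite[Proposition 2.6]{K3}.

\begin{lem}\label{H0}
We have $H^0(\widetilde\calS(-1))=0$. Hence $\rme_2=h^1(\widetilde\calS(-1))$ if $d=2$, and $\rme_3=h^2(\widetilde\calS(-1))-h^1(\widetilde\calS(-1))$ if $d=3$.
\end{lem}

\begin{proof}
Choose $r\ge1$ with $I^{r+1}=QI^r$. In large degrees we have inclusions
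\[
F_1\subseteq\calT t\subseteq\calT t^2\subseteq\dots\subseteq\calT t^r\qquad\text{and}\qquad\calR\subseteq\calT t^r
\]
inside $A[t]$. The successive quotients of the chain agree in large degrees with $(A/I)[X](-1)$ and $(A/Q)[X](-j)$ for $2\le j\le r$, where $X=X_1,\dots,X_d$. Thus $\widetilde\calS(-1)$ embeds in a sheaf that has a finite filtration with factors $\calO(-j)$, $j\ge1$. Such a sheaf has no nonzero sections. The formulas follow by evaluating the polynomial in Proposition \ref{sally}(3) at $n=-1$.
\end{proof}

If $d\ge3$, choose a superficial element $x$ for $I$ that is part of a minimal generating set of $Q$. Passing to $A/(x)$ preserves the Cohen-Macaulay property, $\ell_A(A/I)$, the coefficients $\rme_0,\dots,\rme_{d-1}$, and any equality $I^{r+1}=QI^r$; see \cite[Chapter 1]{RV}. We call this {\it cutting down}.

\subsection{A construction of ideals}\label{subsecConstruction}

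Let $k$ be an infinite field and $P=k[X_1,\dots,X_d]$. By a {\it pair} $(J,W)$ we mean a commutative associative graded $P$-algebra $J$ without unit, which is a free $P$-module with a finite basis in degree one, together with a $k$-subspace $W\subseteq J_1$. Let $A$ be the localization of the ring $R=P\oplus J$ at $R_+$, and put $Q=P_+A$ and $I=Q+WA$.

\begin{lem}\label{pair}
The ring $A$ is Cohen-Macaulay of dimension $d$, the ideal $Q$ is a reduction of $I$, and $\fkm I^2\subseteq QI$. As graded $P$-modules,
\[
\calS\cong\bigl(P[W]/(P+PW)\bigr)(1).
\]
\end{lem}

\begin{proof}
The ring $R$ is finite and free over $P$, and $R_{n+1}=P_nR_1$ for all $n\ge0$. Hence $A$ is Cohen-Macaulay and $\fkm^2=Q\fkm$. It follows that $Q$ is a reduction of $I$ and that $\fkm I^2\subseteq Q^2\fkm\subseteq QI$. For $n\ge1$, the ideals $I^n$ and $Q^{n-1}I$ are the localizations of $P[W]_n\oplus R_{>n}$ and $(P+PW)_n\oplus R_{>n}$ respectively. This gives the isomorphism.
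\end{proof}

The Sally module of the product $(J\times J',W\oplus W')$ is the direct sum of the two Sally modules. So $s,\rme_2,\dots,\rme_d$ are additive under products. Adjoining a variable $X_{d+1}$ replaces $\calS$ by $\calS[X_{d+1}]$, which preserves $s,\rme_2,\dots,\rme_d$ and the degrees of the generators of $\calS$.

\begin{ex}\label{linear}
Let $M\subseteq P^{\oplus m}$ be generated by vectors $(g_{i1},\dots,g_{im})$ of linear forms, $1\le i\le\mu$. Let $J$ have basis $w_1,\dots,w_\mu,z_1,\dots,z_m$, with $w_i^2=\sum_jg_{ij}z_j$ and all other products of basis elements zero. Let $W$ be the span of the $w_i$. Then $\calS\cong M$, and so $I^3=QI^2$. This is the linear case of \cite[Theorem 4.1]{K3}; for $m=1$ see \cite[Theorem 5.1]{GNO2}.

In particular, $M=X_1P$ gives $s=\rme_2=1$, and $M=P_+$ gives $s=1$, $\rme_2=0$. In both cases $\rme_i=0$ for $i\ge3$.
\end{ex}

\section{Main results}\label{Main results}

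We keep the notation of Subsection \ref{subsecSally}. The ring $A$ is Cohen-Macaulay only when we say so.

\begin{thm}\label{thmA}
Let $r\ge2$ and suppose that $I^{r+1}=QI^r$. Then
\[
\rme_2(I)-\rme_2(Q)\le\Phi_r(s).
\]
If $A$ is Cohen-Macaulay, then the following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\rme_2(I)=\Phi_r(s)$.
\item $\depth G\ge d-1$ and $\ell_A(I^n/QI^{n-1})=\gamma_n(s)$ for all $n\ge2$.
\end{enumerate}
For all $d\ge2$, $r\ge2$ and $s\ge0$, there is an ideal with $I^{r+1}=QI^r$ in a $d$-dimensional Cohen-Macaulay local ring that satisfies these conditions.
\end{thm}

\begin{proof}
We have $c_n=0$ for $n>r$. Proposition \ref{basic} and Lemma \ref{extremal} give
\[
\rme_2(I)-\rme_2(Q)\le\sum_{n\ge2}(n-1)c_n\le\Phi_r(s).
\]

(i) $\Rightarrow$ (ii) Equality forces $\delta_n=0$ and $c_n=\gamma_n(s)$ for $n\ge2$. The filtrations of $L_2,\dots,L_r$ combine to a filtration $0=M_0\subset M_1\subset\cdots$ of $\calR/F_1$. Its factors are shifts of modules $B/\fkb_i$, where each $\fkb_i$ is zero or has height at least two.

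Suppose that $i$ is the first index with $\fkb_i\ne0$, and let $\fka$ be the preimage of $\fkb_i$ in $\calT$. The local cohomology modules $H^0_\fka$ and $H^1_\fka$ vanish on $B$, and hence on $M_{i-1}$. Therefore $H^0_\fka(M_i)\cong M_i/M_{i-1}\ne0$, which contradicts Proposition \ref{sally}(1). So all $\fkb_i$ are zero. Consequently $\calS$ is zero or Cohen-Macaulay, and $\ell_A(I^n/QI^{n-1})=c_n$ for $n\ge2$. Now use Proposition \ref{sally}(2).

(ii) $\Rightarrow$ (i) We may assume that $\calS\ne0$. Then $X_1,\dots,X_d$ is an $\calS$-regular sequence, and $\calS/(X)\calS$ has $I^n/QI^{n-1}$ in degree $n-1$ for $n\ge2$. Thus $\calS$ has the Hilbert function of $\bigoplus_{i=1}^sB(1-\deg u_i)$, and Proposition \ref{sally}(3) gives $\rme_2=\Phi_r(s)$.

For the last assertion, let $\Gamma$ consist of $u_1,\dots,u_s$ and the variables dividing them. This set contains all divisors of positive degree of its elements. Let $J$ have basis $\{z_u\}_{u\in\Gamma}$, with $z_uz_w=X_1z_{uw}$ if $uw\in\Gamma$ and $z_uz_w=0$ otherwise. This product is associative. Let $W$ be the span of the $z_u$ with $\deg u=1$. Then
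\[
P[W]=P\oplus\bigoplus_{u\in\Gamma}PX_1^{\deg u-1}z_u.
\]
By Lemma \ref{pair}, $\calS\cong\bigoplus_{i=1}^sP(1-\deg u_i)$. Hence $I^{r+1}=QI^r$, the sectional genus is $s$, and $\rme_2=\Phi_r(s)$.
\end{proof}

We have $\Phi_2(s)=s$. We also have $\deg u_i\le i+1$, because $u_i$ is preceded by its proper divisors. This gives the following consequence.

\begin{cor}\label{corA}
In any Noetherian local ring of dimension $d\ge2$, one has $\rme_2(I)-\rme_2(Q)\le\binom{s+1}2$. If $I^3=QI^2$, then
\[
\rme_1(I)-\rme_1(Q)\ge\rme_0(I)-\ell_A(A/I)+\rme_2(I)-\rme_2(Q).
\]
\end{cor}

We next show that some values below the bound cannot occur. The key step is that if $(c_n)$ ends with a run of ones, then either the $\delta_n$ are large or $\calR$ maps onto the coordinate ring of a plane curve of large degree. This is in the spirit of the results of \cite{BGM} on maximal growth of Hilbert functions of points.

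\begin{prop}\label{dichotomy}
Let $A$ be Cohen-Macaulay with $d=2$. Suppose that $2\le m<N$, that $c_n=1$ for $m\le n\le N$, and that $c_{N+1}=0$. Then $\delta_n\ge n$ for all $m\le n\le N$, or $\rme_2\ge\binom N2$.
\end{prop}

\begin{proof}
Let $K=k(X_1,X_2)$ be the residue field of $\calT_\fkp$, and let $C$ be the graded algebra in the proof of Proposition \ref{basic}. For $m\le n\le N$, the component $C_n$ is a one-dimensional $K$-vector space. We will use the following observation. If $M$ is a finitely generated graded $\calT$-module with $M_\fkp\cong K$, then the image of $M$ in $M_\fkp$ is a graded torsionfree $B$-module of rank one. So the ratio of two of its nonzero homogeneous elements, of degrees $i$ and $j$, is a homogeneous fraction of degree $i-j$.

For $z\in I$, let $z^*\in C_1$ be the class of $zt$. These classes generate $C_1$, so there is $y\in I$ such that $y^*:C_{N-1}\to C_N$ is bijective. Define an $A$-linear map $\lambda:I\to K$ by requiring that $z^*$ act on $C_{N-1}$ as $\lambda(z)y^*$. By commutativity,
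\begin{equation}\label{lambda}
z_1^*\cdots z_n^*=\lambda(z_1)\cdots\lambda(z_n)(y^*)^n\qquad(z_1,\dots,z_n\in I)
\end{equation}
holds for $n=N$. In particular $(y^*)^N\ne0$. Hence $(y^*)^{N-n}:C_n\to C_N$ is bijective for $m\le n\le N$, and \eqref{lambda} holds for all these $n$. By the observation, each $\lambda(z)$ is homogeneous of degree zero.

Suppose first that $\lambda(z)\notin k$ for some $z$. Write $\lambda(z)=f/g$ with coprime forms of degree $\varepsilon\ge1$. Let $m\le n\le N$. The image of $[L_n]_j$ in $C_n$ contains
\[
\bigl(B_{j-n}+B_{j-n}(f/g)^n\bigr)(y^*)^n.
\]
This space has the same dimension as the component of degree $j-n+n\varepsilon$ of the ideal $(f^n,g^n)$, which is $j-n+n\varepsilon+1$ for $j\gg0$. So \eqref{Ln} gives $\delta_n\ge n\varepsilon\ge n$.

Suppose now that $\lambda(I)\subseteq k$. Since $C_n=0$ for $n>N$, we have $\calR_\fkp=(F_N)_\fkp$. Let $\pi:\calR_\fkp\to K$ be the $\calT_\fkp$-linear map with kernel $(F_{N-1})_\fkp$ and $\pi((yt)^N)=1$. Put
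\[
\fka=\{\xi\in\calR_\fkp\mid\pi(\xi\calR_\fkp)=0\},\qquad\Lambda=\calR_\fkp/\fka.
\]
The ideal $\fka$ is proper and contains $\fkp$. Thus $\Lambda$ is a nonzero finite $K$-algebra, and $\pi$ factors through it. By the observation, $\pi(\calR_j)$ consists of homogeneous fractions of degree $j-N$. Hence $\fka\cap\calR$ is a graded ideal, and the image $\overline\calR$ of $\calR$ in $\Lambda$ is a finite graded $B$-algebra. Let $\eta\in\overline\calR$ be the image of $yt$.

Take $z\in I$, lift $\lambda(z)$ to $\alpha\in A$, and put $\zeta=(z-\alpha y)t$. The class of $\zeta$ annihilates $C_{N-1}$, so $\zeta(F_{N-1})_\fkp\subseteq(F_{N-1})_\fkp$. Therefore $\zeta$ acts on $\calR_\fkp/(F_{N-1})_\fkp\cong K$ as a scalar $\beta\in K$. This means that $\pi(\zeta\xi)=\beta\pi(\xi)$ for all $\xi$, that is, $\zeta=\beta$ in $\Lambda$. Since $\zeta$ is integral over $\calT$ and $B$ is normal, $\beta\in B$. We conclude that the image of $F_1$ is $B+B\eta$, and that $\overline\calR=B[\eta]$.

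As $\calR_\fkp=(F_1)_\fkp^N$, the elements $1,\eta,\dots,\eta^N$ span $\Lambda$ over $K$. They are linearly independent, because $\pi(\eta^{i+j})$ is $0$ for $i+j<N$ and $1$ for $i+j=N$. The minimal polynomial of $\eta$ over $K$ therefore has degree $N+1$. Its coefficients lie in $B$, since $\eta$ is integral over $B$. Thus $\overline\calR=\bigoplus_{n=0}^NB\eta^n$, and we obtain a graded surjection
\[
\calS(-1)\cong\calR/F_1\longrightarrow\bigoplus_{n=2}^NB(-n).
\]
Lemma \ref{H0} and the right exactness of $H^1$ give $\rme_2\ge\sum_{n=2}^Nh^1(\calO(-n))=\binom N2$.
\end{proof}

\begin{thm}\label{thmB}
Let $A$ be Cohen-Macaulay. Then every $\fkm$-primary ideal $I$ satisfies
\[
\rme_1\ge\rme_0-\ell_A(A/I)+\varphi(\rme_2).
\]
Conversely, let $d\ge2$, $e\ge0$ and $s\ge\varphi(e)$. Then some $\fkm$-primary ideal in a $d$-dimensional Cohen-Macaulay local ring has $\rme_1-\rme_0+\ell_A(A/I)=s$ and $\rme_2=e$.
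\end{thm}

\begin{proof}
By cutting down we may assume that $d=2$. Suppose that $s<\varphi(\rme_2)$, and let $a$ be as in \eqref{decomp} for $e=\rme_2$. Since $(c_n)$ is an O-sequence, there are integers $q\ge q'\ge0$ such that, for $n\ge2$,
\[
c_n\ge1\iff n\le q+1,\qquad\qquad c_n\ge2\iff n\le q'+1.
\]
As $\sum_{n\ge2}c_n=s$, we have $q+q'\le s$ and
\[
\sum_{n\ge2}(n-1)c_n=\sum_{j=2}^{q+1}\sum_{n\ge j}c_n\le\sum_{i=0}^{q-1}(s-i)=qs-\binom q2\le\tau(s).
\]
The same estimate applies to the positive integers $c_n-1$ for $2\le n\le q'+1$, whose sum is $s-q$. It gives
\begin{equation}\label{excess}
\sum_{n=2}^{q'+1}(n-1)(c_n-1)\le\tau(s-q).
\end{equation}
By Proposition \ref{basic}(2), we get $\rme_2\le qs-\binom q2$ and $\rme_2\le\tau(q)+\tau(s-q)$. Lemma \ref{numerical} now yields
\[
q'\le s-q<s-a<a<q\qquad\text{and}\qquad\tau(a)+\tau(s-a)<\rme_2.
\]

We can therefore apply Proposition \ref{dichotomy} with $m=q'+2$ and $N=q+1$. Its second alternative is impossible, since $\binom N2=\tau(q)\ge\tau(a+1)>\rme_2$. Hence $\delta_n\ge n$ for $q'+2\le n\le q+1$, and these indices contribute negatively to the sum in Proposition \ref{basic}(2). Using \eqref{excess}, we obtain
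\[
\rme_2\le\sum_{n=2}^{q'+1}(n-1)c_n\le\tau(q')+\tau(s-q)\le\tau(a)+\tau(s-a)<\rme_2.
\]
This contradiction proves the inequality.

For the converse, we may adjoin variables and take products with the pair for $M=P_+$ in Example \ref{linear}. So it suffices to construct a pair over $P=k[X,Y]$ with $\rme_2=e$ and $s=\varphi(e)$. Let $a,b,\nu$ be as in \eqref{decomp}. Choose distinct elements $\alpha_0=0,\alpha_1,\dots,\alpha_{a+1}$ of $k$. Choose distinct elements $\beta_0,\dots,\beta_b$ of $k$ such that $\beta_j=\alpha_j$ for $j\le\nu$, while $\beta_j$ differs from every $\alpha_i$ for $j>\nu$.

Inside the ring $P^{a+2}\times P^{b+1}$, let $J$ be the set of tuples $(f_0,\dots,f_{a+1};g_0,\dots,g_b)$ with
\[
f_0=0,\qquad f_i\in(Y),\qquad g_0\in(X),\qquad g_j-g_0\in(Y)\qquad\text{for all }i,j.
\]
This set is closed under multiplication, and it is $P$-free with a basis in degree one. Let $W$ be spanned by
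\[
y=(\alpha_0Y,\dots,\alpha_{a+1}Y;\beta_0Y,\dots,\beta_bY),\qquad z=(0,\dots,0;X,\dots,X).
\]
Then $P[W]\cong P[U,V]/(\fka_1\cap\fka_2)$, where
\[
\fka_1=\Bigl(V,\ \prod_i(U-\alpha_iY)\Bigr),\qquad\fka_2=\Bigl(V-X,\ \prod_j(U-\beta_jY)\Bigr).
\]
These ideals define plane curves of degrees $a+2$ and $b+1$, and $\fka_1+\fka_2$ defines $\nu+1$ reduced points. So, for $n\gg0$,
\begin{align*}
\dim_kP[W]_n&=\bigl((a+2)n+1-\tau(a)\bigr)+\Bigl((b+1)n+1-\binom b2\Bigr)-(\nu+1)\\
&=(a+b+3)n+1-e.
\end{align*}
The elements $1,y,z$ are linearly independent over $P$, so $\dim_k(P+PW)_n=3n+1$. Lemma \ref{pair} gives $\ell_A(\calS_{n-1})=(a+b)n-e$ for $n\gg0$. By Proposition \ref{sally}(3), $s=\varphi(e)$ and $\rme_2=e$.
\end{proof}

We return to reduction number two. Here the gaps come from the next lemma. Similar gaps are known for Chern classes of globally generated bundles of rank two on the plane \cite{El}.

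\begin{lem}\label{sheaf}
Let $V$ be an $A$-module of finite length, and let $\calK$ be a coherent subsheaf of $\calV=V\otimes_A\calO_{\PP_A^2}$. Define the integer $m=m(\calK)$ by
\[
\chi(\calK(n))=\rho\binom{n+2}2-m(n+1)+(\text{constant}).
\]
Then $\varphi\bigl(h^2(\calK(-2))\bigr)\le m$.
\end{lem}

\begin{proof}
A composition series of $V$ gives a filtration of $\calV$ with factors $\calO$. The nonzero factors of the induced filtration of $\calK$ are ideal sheaves on $\PP_k^2$. They are therefore isomorphic to $\calI_{Z_i}(-m_i)$, with $Z_i$ finite and $m_i\ge0$. We have $m=\sum_im_i\ge0$ and $h^2(\calI_{Z_i}(-m_i-2))=\tau(m_i)$. Hence
\begin{equation}\label{crude}
h^2(\calK(-2))\le\sum_i\tau(m_i)\le\tau(m).
\end{equation}

Put $e=h^2(\calK(-2))$. We may assume that $e>0$. Let $q\ge1$ be the largest integer with $H^2(\calK(q-3))\ne0$. By right exactness and Nakayama's lemma, $H^2((\calK/\fkm\calK)(q-3))\ne0$. Serre duality on $\PP_k^2$ then gives a nonzero map $\calK\to\calO(-q)$. Its image is isomorphic to $\calI_Z(-q')$, with $Z$ finite and $q'\ge q$. Since $H^2(\calK(q'-3))$ maps onto $H^2(\calI_Z(-3))\ne0$, we have $q'=q$.

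The kernel $\calK'$ of this map is a subsheaf of $\calV$ with $m(\calK')=m-q$. So $q\le m$, and \eqref{crude} for $\calK'$ gives
\begin{equation}\label{two}
\tau(q)\le e\le\tau(q)+\tau(m-q).
\end{equation}

Next, choose a linear form over $A$ whose reduction defines a line $H\subseteq\PP_k^2$ missing all the $Z_i$. Multiplication by this form is injective on each factor of $\calK$. We get an exact sequence $0\to\calK(-1)\to\calK\to\calK_H\to0$, in which $\calK_H$ has a filtration with factors $\calO_H(-m_i)$. For $1\le j\le q$, it follows that
\[
h^2(\calK(j-3))-h^2(\calK(j-2))\le h^1(\calK_H(j-2))\le\sum_i\max\{m_i-j+1,0\}\le m-j+1.
\]
Summing over $j$ gives $e\le qm-\binom q2$. If $m<\varphi(e)$, then Lemma \ref{numerical} shows that $q>a$, with $a$ as in \eqref{decomp}. But then $\tau(q)>e$, contrary to \eqref{two}.
\end{proof}

\begin{thm}\label{thmC}
Let $A$ be Cohen-Macaulay with $d\ge3$, and suppose that $I^3=QI^2$. Then $\rme_3\le0$ and
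\[
\rme_1\ge\rme_0-\ell_A(A/I)+\rme_2+\varphi(-\rme_3).
\]
Conversely, let $d\ge3$, $e\ge0$, $e'\ge0$ and $s\ge e'+\varphi(e)$. Then some $\fkm$-primary ideal in a $d$-dimensional Cohen-Macaulay local ring satisfies $I^3=QI^2$, $\fkm I^2\subseteq QI$, and
\[
\bigl(\rme_1-\rme_0+\ell_A(A/I),\ \rme_2,\ \rme_3\bigr)=(s,\ e',\ -e).
\]
\end{thm}

\begin{proof}
By cutting down we may assume that $d=3$. Since $\calS$ is generated by $\calS_1$, there is an exact sequence
\[
0\to\calK\to\calV\to\widetilde\calS(1)\to0,\qquad\calV=\calS_1\otimes_A\calO_{\PP_A^2}.
\]
By Proposition \ref{sally}(3),
\[
\chi(\widetilde\calS(n+1))=s\binom{n+2}2+(s-\rme_2)(n+1)+(\text{constant}),
\]
so $m(\calK)=s-\rme_2$. All cohomology of $\calV(-2)$ vanishes. Hence $H^2(\widetilde\calS(-1))=0$ and $H^1(\widetilde\calS(-1))\cong H^2(\calK(-2))$. Lemma \ref{H0} gives $-\rme_3=h^2(\calK(-2))\ge0$, and Lemma \ref{sheaf} gives $\varphi(-\rme_3)\le s-\rme_2$.

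For the converse, we may adjoin variables and take products with the pairs for $X_1P$ and $P_+$. By Example \ref{linear} and Proposition \ref{sally}(3), it suffices to find a submodule $M$ of a free module over $P=k[X_1,X_2,X_3]$, generated by vectors of linear forms, with
\begin{equation}\label{target}
\dim_kM_n=\varphi(e)\binom{n+2}2-e\qquad(n\gg0).
\end{equation}

Let $a,b,\nu$ be as in \eqref{decomp}. Take an index set $\Omega=\Omega_1\sqcup\Omega_2$ with $|\Omega_1|=a+1$ and $|\Omega_2|=b$. Choose $\alpha_i\in k$ for $i\in\Omega$, distinct within $\Omega_1$ and within $\Omega_2$, so that $\alpha_i=\alpha_j$ for exactly $\nu$ pairs $(i,j)\in\Omega_1\times\Omega_2$. No value is taken three times. So we can choose $\beta_i\in k$ successively such that the points $(\alpha_i,\beta_i)$ are distinct and no three of them are collinear.

The forms $l_i=X_3+\alpha_iX_2+\beta_iX_1$ then define distinct lines, no three of which are concurrent. The point $p_{ij}$ given by $l_i=l_j=0$ lies on the line $X_1=0$ if and only if $\alpha_i=\alpha_j$. Put
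\[
E=\Bigl(\bigoplus_{i\in\Omega}P\epsilon_i\Bigr)\Big/P\sum_{i\in\Omega}\epsilon_i\cong P^{\oplus(a+b)},
\]
and let $M\subseteq E$ be generated by the elements $l_i\epsilon_i$ and by $\theta=X_1\sum_{i\in\Omega_2}\epsilon_i$.

The sheaf of $E/\sum_iPl_i\epsilon_i$ vanishes at every point that lies on at most one of the lines. Its stalk at $p_{ij}$ is identified with $k$ by evaluating the difference of the coefficients of $\epsilon_i$ and $\epsilon_j$. The image of $\theta$ in this stalk is zero exactly when $i$ and $j$ belong to the same part of $\Omega$ or $\alpha_i=\alpha_j$. So the sheaf of $E/M$ has length $\tau(a)+\binom b2+\nu=e$. This proves \eqref{target}.
\end{proof}

For a fixed $r$, the examples above also realize most of the values below $\Phi_r(s)$.

\begin{cor}\label{range}
Let $d\ge2$, $r\ge2$ and $e\ge0$. Write $e=\Phi_r(p)+v$ with $p$ maximal and $v\ge0$, so that $v\le r-2$. For every $s\ge p+\varphi(v)$, some ideal with $I^{r+1}=QI^r$ in a $d$-dimensional Cohen-Macaulay local ring has sectional genus $s$ and $\rme_2=e$. In particular, for $r\le3$ the values of $\rme_2$ that occur for a given $s$ are exactly $0,1,\dots,\Phi_r(s)$.
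\end{cor}

\begin{proof}
We may assume that $d=2$. In that dimension the reduction number exceeds the sectional genus by at most one \cite[Corollary 1.5]{R}. So the pair constructed for $v$ in Theorem \ref{thmB} has reduction number at most $\varphi(v)+1\le r-1$. Take its product with the pair constructed for $p$ in Theorem \ref{thmA} and with $s-p-\varphi(v)$ copies of the pair for $P_+$.

If $r\le3$, then $v\le1$ and $\varphi(v)=v$. In this case $e\le\Phi_r(s)$ implies $s\ge p+\varphi(v)$.
\end{proof}

We finish with some numerical illustrations.

\begin{ex}
The first values of our functions are as follows.
\[
\begin{array}{c|cccccccc}
s&1&2&3&4&5&6&7&8\\\hline
\Phi_3(s)&1&3&4&6&7&9&11&12\\
\Phi_4(s)&1&3&6&7&9&12&13&15
\end{array}
\]
\[
\begin{array}{c|cccccccccccccccc}
e&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
\varphi(e)&0&1&2&2&3&4&3&4&5&5&4&5&6&6&7&5
\end{array}
\]
In (2) and (3) the ring is Cohen-Macaulay.
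\begin{enumerate}[{\rm (1)}]
\item Fix $r\ge3$, and let $u_1,\dots,u_s$ be all the monomials of degree between $2$ and $r$ in $m$ variables. As $m\to\infty$, we have $s\sim m^r/r!$ and $(r-1)s-\Phi_r(s)\sim m^{r-1}/(r-1)!$. So Theorem \ref{thmA} improves the bound $(r-1)s$ by an amount of order $s^{1-1/r}$.
\item If $s=3$, then $\rme_2\ne5$, although $\Phi_r(3)=6$ for $r\ge4$. If $s=5$, then the possible values of $\rme_2$ are exactly $0,1,\dots,11$ and $15$.
\item If $I^3=QI^2$, $d\ge3$ and $\rme_1=\rme_0-\ell_A(A/I)+\rme_2+3$, then the possible values of $\rme_3$ are exactly $0,-1,-2,-3,-4$ and $-6$.
\end{enumerate}
\end{ex}

\begin{rem}
In all our examples, $\ell_A(A/I)$ and $\rme_0-\ell_A(A/I)$ can be increased independently without changing $\calS$. To do so, take products with $J=P(-1)$, with zero multiplication, and with $W=0$ or $W=J_1$.

Two questions are not settled here. For $r\ge4$ and $s\ge r$, we know the largest value of $\rme_2$ and, by Corollary \ref{range}, most of the smaller ones, but we do not list all the gaps. (For $s\le r-1$ the list is that of Theorem \ref{thmB}, by \cite[Corollary 1.5]{R}.) For reduction number two, we do not determine the possible values of $\rme_4,\dots,\rme_d$.
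\end{rem}

\end{document}
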